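\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\f}{\mathfrak f}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\hW}{\widehat W}

\begin{document}

\title[Strong and very strong disorder: a short proof]{A short proof of the equivalence of strong and very strong disorder for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

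\begin{abstract}
We give a short and elementary proof of a theorem of Junk and Lacoin: the normalized partition function of the directed polymer on $\bbZ^d$, $d\ge 3$, either has a positive limit or decays exponentially fast. In particular, weak disorder holds at the critical point. The proof consists of three comparisons between moments of point-to-point partition functions. The environment need not be bounded from above, and the strict inequality $\beta_c>\beta_2$, on which the earlier proofs rely at criticality, is not used.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{directed polymer in a random environment} is a simple random walk on $\bbZ^d$ whose law is reweighted by an i.i.d.\ space-time potential. It goes back to \cite{HH85} in physics and to \cite{B89,IS88} in mathematics, and is surveyed in \cite{C17,Zy24}. When $d\ge 3$ the path is diffusive at high temperature, while its endpoint localizes at low temperature.

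\medskip

The normalized partition function $W_n$, a positive martingale, offers two ways of locating this transition. One may ask whether $W_n$ tends to zero (\textit{strong disorder}, as opposed to \textit{weak disorder}), or whether it does so at an exponential rate (\textit{very strong disorder}). Carmona and Hu \cite{CH06} and Comets and Yoshida \cite{CY06} conjectured that both questions lead to the same critical point.

\medskip

Junk and Lacoin \cite{JL24} proved the conjecture for environments bounded from above, and showed that the critical point belongs to the weak disorder phase. They removed the boundedness assumption in \cite{JL25}, where general random walks are also treated. Li, Sun, Wei and Zhang \cite[Appendix A]{LSWZ} then adapted the argument to weaker moment conditions. The theorem is the starting point of recent work on the near-critical regime \cite{JL26,L25}. Its proof has two demanding components. One is a localization estimate for the endpoint distribution. The other is the fact that the critical point lies strictly above the $L^2$ threshold $\beta_2$, which comes from the theory of disorder relevance for the random walk pinning model \cite{BT10,BS10,BS11}.

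\medskip

The proof given here needs neither. It deals with one family of numbers, the sums $\phi_n(p)$ of the $p$-th moments of the point-to-point partition functions, and rests on two observations. The first is that the localization estimate can be replaced by a second moment computation at a stopping time, provided that one does not divide by $W_n$. The second is that a renewal argument turns the growth of moments of order above $j$ into the summability of moments of order below $j$. With $j=1$ this produces very strong disorder. With $j=2$ the same argument produces weak disorder at $\beta_2$.

\section{Model and results}

\subsection{The disorder regimes}

Fix $d\ge 3$. Let $X=(X_n)_{n\ge0}$ be the simple random walk on $\bbZ^d$ started at the origin, with law $P$ and transition matrix $D$. Let $(\omega_{n,x})_{n\ge1,x\in\bbZ^d}$ be i.i.d.\ real random variables, with law $\bbP$, such that
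\begin{equation}\label{expo}
 \lambda(\beta):=\log\bbE[e^{\beta\omega_{1,0}}]<\infty\qquad\text{for all }\beta\in\bbR .
\end{equation}
Given $\beta\ge0$, we set
\[
 \zeta_{n,x}:=e^{\beta\omega_{n,x}-\lambda(\beta)}\qquad\text{and}\qquad
 W_n=W_n^\beta:=E\Big[\prod_{i=1}^n\zeta_{i,X_i}\Big].
\]
This is a martingale of mean one for the filtration $\cF_n:=\sigma(\omega_{i,x}\colon i\le n,\ x\in\bbZ^d)$. By Kolmogorov's zero-one law, its limit $W^\beta_\infty$ is either almost surely positive (\textit{weak disorder}) or almost surely zero (\textit{strong disorder}), see \cite{B89}. In particular, weak disorder holds whenever $(W_n)$ is uniformly integrable. The free energy is
\[
 \f(\beta):=\lim_{n\to\infty}\frac1n\bbE[\log W_n]=\lim_{n\to\infty}\frac1n\log W_n\le 0 ,
\]
where the second limit is almost sure \cite[Proposition 2.5]{CSY03}. \textit{Very strong disorder} means that $\f(\beta)<0$, and it clearly implies strong disorder. The following classical result serves only to define the critical points.

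\begin{thmx}[{\cite[Theorem 3.2]{CY06}}]\label{CY}
There is $\beta_c\in[0,\infty]$ such that the disorder is weak for $\beta<\beta_c$ and strong for $\beta>\beta_c$. Moreover, $\f$ is non-increasing.
\end{thmx}

Since $\f+\lambda$ is convex and finite on $\bbR$, the function $\f$ is continuous. Hence there is $\bar\beta_c\in[0,\infty]$ such that $\{\beta\ge0\colon\f(\beta)<0\}=(\bar\beta_c,\infty)$.

\subsection{Main result}

We prove \cite[Theorem 2.2]{JL24} in the form obtained in \cite{JL25}, that is, with no upper bound on the environment.

\begin{theorem}\label{main}
Let $d\ge3$ and assume \eqref{expo}. For every $\beta\ge0$, strong disorder holds if and only if very strong disorder holds. Consequently:
\begin{itemize}
 \item[(a)] $\beta_c=\bar\beta_c$;
 \item[(b)] if $\beta_c<\infty$, then $\bbP(W^{\beta_c}_\infty>0)=1$.
\end{itemize}
\end{theorem}

Besides the facts recalled above, we use only textbook results. These include the bound $P(X_{2n}=0)\le Cn^{-d/2}$ and the following consequence of Burkholder's inequality \cite{Bu73}: for $p\in(1,2]$ and any finite sequence of martingale differences $(\Delta_i)$,
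\begin{equation}\label{burk}
 \bbE\Big[\Big|\sum_i\Delta_i\Big|^p\Big]\le C_p\,\bbE\Big[\Big(\sum_i\Delta_i^2\Big)^{p/2}\Big]\le C_p\sum_i\bbE\big[|\Delta_i|^p\big].
\end{equation}
We do not address the extensions to other walks \cite{JL25} or to weaker moment conditions \cite{LSWZ}.

\subsection{Relation to earlier work}

The closest work is \cite{JL24}. From it we keep the idea that rare favorable stretches along the spine of the size-biased measure cause very strong disorder. Step~1 of Section~\ref{secstop} is a version for moments of the iteration in \cite[Section~6]{JL24}. Step~2 of that section takes the place of the Green function argument of \cite{CH06,Y10} and \cite[Section~8]{JL24}, and exploits the same instability of the second moment. Because the partition functions are not normalized, no error terms arise and no concentration inequality is needed. The overshoot estimates required in \cite{JL25} are replaced by a truncation of the weights.

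\medskip

The tools of Section~\ref{prelim} are standard. The fractional moment criterion is due to Comets and Vargas \cite{CV06}, and moments of order $p\in(1,2)$ were used to prove weak disorder in \cite{ED92}. The sums $\phi_n(p)$ also play a central role in \cite{L25}. The spine was brought to this model by Birkner \cite{B04}. Several spines are commonly used for branching processes \cite{HR17}, and walks are cut into i.i.d.\ pieces at collision times in \cite{BGH11}.

\medskip

Section~\ref{secrare} is an instance of the rare stretch strategy for copolymers and pinning models \cite{BG04,GT06}, with a renewal inequality in the spirit of \cite{DCT16}. That heavy tails help to make disorder relevant was shown for pinning models in \cite{LS17}. The divergent series \eqref{harris} is the criterion for disorder relevance in \cite{BL18}.

\subsection{Organization of the paper}

Section~\ref{prelim} introduces the sums $\phi_n(p)$ and their renewal structure. In Section~\ref{orga} we state three propositions and deduce Theorem~\ref{main} from them. They are proved, independently of one another, in Sections~\ref{secrare}, \ref{secstop} and~\ref{secthird}.

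\section{Preliminaries}\label{prelim}

\subsection{Notation}

From now on $\beta$ is fixed. We write $\zeta:=\zeta_{1,0}$ and $m_p:=\bbE[\zeta^p]$. The positive constants $c,C$ may change from line to line, and depend only on $d$, on the law of $\zeta$ and on the exponents under consideration. For $p\ge0$ we set
\[
 \hW_n(x):=E\Big[\prod_{i=1}^n\zeta_{i,X_i}\ind_{\{X_n=x\}}\Big],\qquad
 S_n(p):=\sum_x\hW_n(x)^p,\qquad
 \phi_n(p):=\bbE[S_n(p)],
\]
where the sum runs over the sites with $P(X_n=x)>0$. Thus $\phi_0(p)=1$, $\phi_n(1)=1$ and $\phi_n(0)\le(2n+1)^d$. The map $p\mapsto\phi_n(p)$ is finite and continuous.

The Markov property and Jensen's inequality give, respectively,
\begin{equation}\label{onestep}
 \hW_{n+1}(x)=\zeta_{n+1,x}\,D\hW_n(x)\qquad\text{and}\qquad
 \sum_x \big(D\hW_n(x)\big)^p\le S_n(p)\quad\text{for }p\ge1 .
\end{equation}
More generally, $\hW_{n+k}(y)=\sum_x\hW_n(x)\hW^{n,x}_k(y-x)$, where $\hW_k^{n,x}$ is the copy of $\hW_k$ built from the environment shifted by $(n,x)$. It is independent of $\cF_n$. As $a\mapsto a^p$ is superadditive for $p\ge1$ and subadditive for $p\in(0,1]$, we get
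\begin{align}
 \bbE[S_{n+k}(p)\mid\cF_n]&\ge\phi_k(p)S_n(p)\qquad\text{for }p\ge1,\label{super}\\
 \bbE[S_{n+k}(p)\mid\cF_n]&\le\phi_k(p)S_n(p)\qquad\text{for }p\in(0,1].\label{sub}
\end{align}

\subsection{Two summability criteria}

\begin{lemma}\label{criteria}
Assume that $\sum_n\phi_n(p)<\infty$.
\begin{itemize}
 \item[(i)] If $p\in(0,1)$, then very strong disorder holds.
 \item[(ii)] If $p\in(1,2]$, then weak disorder holds.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), choose $k$ with $\phi_k(p)<1$. By Jensen's inequality, the bound $W_n^p\le S_n(p)$ and \eqref{sub}, we have $p\,\bbE[\log W_{ik}]\le\log\phi_{ik}(p)\le i\log\phi_k(p)$ for all $i\ge1$. Hence $\f(\beta)<0$.

For (ii), note that $W_N-1=\sum_{n<N}\sum_x(\zeta_{n+1,x}-1)D\hW_n(x)$. Listed in the lexicographic order of $(n,x)$, the terms of this finite sum are martingale differences. By \eqref{burk} and \eqref{onestep},
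\[
 \bbE\big[|W_N-1|^p\big]\le C_p\,\bbE\big[|\zeta-1|^p\big]\sum_{n\ge0}\phi_n(p),
\]
so $(W_N)$ is uniformly integrable.
\end{proof}

\subsection{Renewal structure and spine representation}\label{secspine}

Let $j\in\{1,2,3\}$ and consider $j$ independent walks $X^1,\dots,X^j$, with total weight
$e_n:=\prod_{a=1}^j\prod_{i=1}^n\zeta_{i,X^a_i}$.
Let $T_0=0,T_1,T_2,\dots$ be the successive times at which all $j$ walks occupy the same site, with $T_k=\infty$ if there is no $k$-th such time. For $j=1$ we simply have $T_k=k$.

On $\{T_k<\infty\}$, the $k$-th \textit{piece} $\xi_k$ consists of the duration $t_k:=T_k-T_{k-1}$, together with the $j$ paths and the whole environment in the time slab $(T_{k-1},T_k]$, translated so that $(T_{k-1},X^1_{T_{k-1}})$ becomes the origin. We define a measure on pieces by
\[
 \nu_j(\,\cdot\,):=\bbE\otimes E^{\otimes j}\big[e_{T_1}\ind_{\{T_1<\infty,\ \xi_1\in\,\cdot\,\}}\big],
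\]
and we set $K_j(n):=\nu_j(t_1=n)$ and $r_j:=\sum_{n\ge1}K_j(n)\in(0,\infty]$. The weight $e_{T_k}$ is the product of the weights of the first $k$ pieces. Given the walks, the environments of these pieces are independent i.i.d.\ fields. Hence the strong Markov property of the walks yields
\begin{equation}\label{product}
 \bbE\otimes E^{\otimes j}\big[e_{T_k}\ind_{\{T_k<\infty,\ (\xi_1,\dots,\xi_k)\in\,\cdot\,\}}\big]=\nu_j^{\otimes k}(\,\cdot\,).
\end{equation}

Let $Z_k=Z_k(\xi_1,\dots,\xi_k):=\hW_{T_k}(X^1_{T_k})>0$, so that $Z_0=1$. For $k\le l$, the variable $Z_{k,l}:=Z_{l-k}(\xi_{k+1},\dots,\xi_l)$ is the partition function between the $k$-th and the $l$-th meeting points. Keeping only the paths that visit the $k$-th meeting point, we see that
\begin{equation}\label{Zsuper}
 Z_l\ge Z_k\,Z_{k,l}.
\end{equation}
Now $\hW_n(x)^j=E^{\otimes j}[e_n\ind_{\{X^1_n=\dots=X^j_n=x\}}]$. Multiply this by $\hW_n(x)^s$, sum over $x$ and take the expectation. By \eqref{product}, for $s\ge-1$ and $n\ge0$,
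\begin{equation}\label{spine}
 \phi_n(j+s)=\sum_{k=0}^n\int Z_k^s\,\ind_{\{T_k=n\}}\,\mathrm d\nu_j^{\otimes k}.
\end{equation}
For $s=0$ this reads $\phi_n(j)=\sum_kK_j^{*k}(n)$, where $*$ denotes convolution. Therefore
\begin{equation}\label{genfun}
 \sum_{n\ge0}\phi_n(j)z^n=\sum_{k\ge0}\Big(\sum_{n\ge1}K_j(n)z^n\Big)^k\qquad\text{for }z\in(0,1].
\end{equation}

\begin{lemma}\label{renewal}
If $r_j<1$, then $\sum_n\phi_n(j)<\infty$. If $r_j>1$, then $\phi_n(j)>1$ for some $n$.
\end{lemma}

\begin{proof}
In the first case take $z=1$ in \eqref{genfun}. In the second case the right-hand side of \eqref{genfun} is infinite for some $z<1$, so the sequence $(\phi_n(j))_n$ is unbounded.
\end{proof}

Finally, we record that $r_1=1$, that $r_2=m_2P^{\otimes2}(T_1<\infty)$, and that
\begin{equation}\label{K2}
 K_2(n)=m_2P^{\otimes2}(T_1=n)\le m_2P(X_{2n}=0)\le Cn^{-3/2}.
\end{equation}
The cases $r_2<1$, $r_2=1$ and $r_2>1$ are those usually written $\beta<\beta_2$, $\beta=\beta_2$ and $\beta>\beta_2$.

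\section{Organization of the proof of Theorem~\ref{main}}\label{orga}

The first proposition relates the moments on the two sides of an integer $j$ for which $r_j=1$.

\begin{proposition}\label{rare}
Assume either that $j=1$ and $0<\eps<\frac1{d+2}$, or that $j=2$, $r_2=1$ and $0<\eps<\frac13$. If $\sum_n\phi_n(j-\eps)=\infty$, then
\[
 \phi_n(j+s)\le1\qquad\text{for all }n\ge0\text{ and }0<s<\frac{\eps}{1-2\eps}.
\]
\end{proposition}

The second one shows that, above the $L^2$ threshold, such a bound controls $W_n$ itself.

\begin{proposition}\label{stop}
Let $r_2>1$ and $p\in(1,2)$. If $\phi_n(p)\le1$ for all $n$, then
\[
 \bbP\Big(\sup_{n\ge0}W_n>u\Big)\le Cu^{-p}\qquad\text{for all }u\ge1 .
\]
\end{proposition}

The third one says that when two walks are critical, three are supercritical.

\begin{proposition}\label{third}
If $r_2=1$, then $r_3>1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} assuming Propositions~\ref{rare}--\ref{third}]
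We suppose that $\f(\beta)=0$ and show that weak disorder holds.

\smallskip
\noindent\textit{Case $r_2<1$.} Apply Lemma~\ref{renewal} and Lemma~\ref{criteria}(ii) with $p=2$.

\smallskip
\noindent\textit{Case $r_2>1$.} By Lemma~\ref{criteria}(i), $\sum_n\phi_n(1-\eps)=\infty$ for every $\eps\in(0,1)$. Proposition~\ref{rare} with $j=1$ provides $p\in(1,2)$ such that $\phi_n(p)\le1$ for all $n$. By Proposition~\ref{stop}, $\sup_nW_n$ is integrable, so $(W_n)$ is uniformly integrable.

\smallskip
\noindent\textit{Case $r_2=1$.} By Proposition~\ref{third} and Lemma~\ref{renewal}, there is $n$ with $\phi_n(3)>1$. By continuity, $\phi_n(2+s)>1$ for some $s\in(0,1)$. Choose $\eps<1/3$ such that $\eps/(1-2\eps)>s$. Proposition~\ref{rare} with $j=2$ then forces $\sum_k\phi_k(2-\eps)<\infty$, and Lemma~\ref{criteria}(ii) applies.

\smallskip
This proves the equivalence. The disorder is thus weak for every finite $\beta\le\bar\beta_c$ and strong for $\beta>\bar\beta_c$, which gives (a) and (b).
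\end{proof}

\section{Proof of Proposition~\ref{rare}}\label{secrare}

Since $r_j=1$, the measure $\nu_j$ is a probability. Let $\tP$ be the law of an i.i.d.\ sequence $(\xi_k)_{k\ge1}$ with marginal $\nu_j$, so that the integrals in \eqref{spine} are expectations under $\tP$.

The idea is to wait for a block of pieces whose partition function is large. The loss during the wait is only polynomial in its length. If such blocks were not rare enough, $Z_k$ would therefore grow exponentially and $\sum_k\tE[Z_k^{-\eps}]$ would converge.

Fix an integer $\ell\ge1$ and $v>0$ such that $\rho:=\tP(Z_\ell\ge v)>0$. No constant below depends on $\ell$ or $v$. Set
\[
 \sigma:=\min\{i\ell\colon i\ge1,\ Z_{(i-1)\ell,i\ell}\ge v\}
 \qquad\text{and}\qquad
 A:=\tE\Big[\sum_{k=0}^{\sigma-1}Z_k^{-\eps}\Big].
\]
Then $\sigma$ is a stopping time for $(\xi_k)$, and $\sigma/\ell$ is geometric with mean $1/\rho$.

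\subsubsection*{Step 1: The cost of waiting}
We claim that
\begin{equation}\label{cost}
 A\le C(\ell/\rho)^{2(1-\eps)}.
\end{equation}
Write $\gamma:=b\eps/(1-\eps)$, where $b$ is chosen as follows. For $j=1$, take $b>d+1$ such that $\gamma<1$. For $j=2$, take $b>1$ such that $\gamma<1/2$. The assumption on $\eps$ makes this possible. In both cases $\tE[t_1^\gamma]<\infty$, since $t_1=1$ if $j=1$ and by \eqref{K2} if $j=2$. Moreover, by \eqref{spine} with $s=-1$,
\[
 B:=\tE\Big[\sum_{k\ge0}(1+T_k)^{-b}Z_k^{-1}\Big]=\sum_{n\ge0}(1+n)^{-b}\phi_n(j-1)<\infty,
\]
because $\phi_n(0)\le(2n+1)^d$ and $\phi_n(1)=1$. H\"older's inequality gives
\[
 A\le B^{\eps}\,\tE\Big[\sum_{k=0}^{\sigma-1}(1+T_k)^\gamma\Big]^{1-\eps}.
\]
We have $(1+T_k)^\gamma\le1+\sum_{i=1}^kt_i^\gamma$. Given $\xi_1,\dots,\xi_i$, a fresh block starts within $\ell$ steps, so on $\{i<\sigma\}$ the conditional mean of $\sigma-i$ is at most $\ell+\ell/\rho\le2\ell/\rho$. Hence, by Wald's identity,
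\[
 \tE\Big[\sum_{k=0}^{\sigma-1}(1+T_k)^\gamma\Big]
 \le\tE\Big[\sigma+\sum_{i=1}^{\sigma-1}t_i^\gamma(\sigma-i)\Big]
 \le\frac\ell\rho+\frac{2\ell}\rho\,\tE\Big[\sum_{i=1}^{\sigma}t_i^\gamma\Big]
 =\frac\ell\rho+\frac{2\ell^2}{\rho^2}\,\tE[t_1^\gamma].
\]
This proves \eqref{cost}.

\subsubsection*{Step 2: Renewal}
Let $\sigma_0=0$ and let $\sigma_1=\sigma<\sigma_2<\dots$ be the successive multiples $i\ell$ with $Z_{(i-1)\ell,i\ell}\ge v$. They cut $(\xi_k)$ into i.i.d.\ segments. For $\sigma_i\le k<\sigma_{i+1}$, \eqref{Zsuper} gives $Z_k\ge Z_{\sigma_0,\sigma_1}\cdots Z_{\sigma_{i-1},\sigma_i}Z_{\sigma_i,k}$. With \eqref{spine}, this implies
\[
 \infty=\sum_{n\ge0}\phi_n(j-\eps)=\tE\Big[\sum_{k\ge0}Z_k^{-\eps}\Big]\le A\sum_{i\ge0}\tE[Z_\sigma^{-\eps}]^i .
\]
As $A$ is finite, $\tE[Z_\sigma^{-\eps}]\ge1$. On the other hand $Z_\sigma\ge vZ_{\sigma-\ell}$, so by the independence of the blocks and \eqref{cost},
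\[
 1\le\tE[Z_\sigma^{-\eps}]
 \le v^{-\eps}\sum_{i\ge0}\rho\,\tE\big[Z_{i\ell}^{-\eps}\ind_{\{\sigma>i\ell\}}\big]
 \le v^{-\eps}\rho A\le Cv^{-\eps}\ell^2\rho^{-(1-2\eps)}.
\]

\subsubsection*{Step 3: Conclusion}
Solving for $\rho$ and using $1-2\eps>1/3$, we obtain
\[
 \tP(Z_\ell\ge v)\le C\ell^6v^{-\eps/(1-2\eps)}\qquad\text{for all }\ell\ge1\text{ and }v>0,
\]
the case $\rho=0$ being trivial. For $0<s<\eps/(1-2\eps)$ it follows that $\tE[Z_\ell^s]\le C\ell^6$. By \eqref{spine}, $\phi_n(j+s)\le Cn^7$ for $n\ge1$. Finally, \eqref{super} gives $\phi_n(j+s)^i\le\phi_{in}(j+s)\le C(in)^7$ for every $i\ge1$, and therefore $\phi_n(j+s)\le1$.
\qed

\section{Proof of Proposition~\ref{stop}}\label{secstop}

Fix $u\ge1$ and an integer $N\ge1$. No constant below depends on $u$ or $N$. Set
\[
 \tau:=N\wedge\inf\{n\colon W_n>u\}\ge1
 \qquad\text{and}\qquad
 V:=\bbE\Big[\sum_{n=0}^{\tau-1}S_n(2)\Big]<\infty .
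\]
By \eqref{onestep}, the conditional variance of $W_{n+1}$ given $\cF_n$ is at most $(m_2-1)S_n(2)$. Hence
\begin{equation}\label{cheb}
 u^2\,\bbP\Big(\max_{n\le N}W_n>u\Big)\le\bbE[W_\tau^2]\le1+(m_2-1)V,
\end{equation}
and it suffices to show that $V\le Cu^{2-p}$.

\subsubsection*{Step 1: The bound on the $p$-th moment holds at time $\tau$}
Let $\Phi_l:=\sum_{n=0}^l\phi_n(p)$. Applying \eqref{super} on each event $\{\tau=i\}$, we get
\[
 \Phi_{l+N}\ge\sum_{n=0}^l\bbE[S_{\tau+n}(p)]\ge\bbE[S_\tau(p)]\,\Phi_l .
\]
Since $\Phi_0=1$, it follows that $\bbE[S_\tau(p)]^i\le\Phi_{iN}\le iN+1$ for all $i\ge1$. Thus
\begin{equation}\label{stopp}
 \bbE[S_\tau(p)]\le1 .
\end{equation}

\subsubsection*{Step 2: $V$ is controlled by the value at time $\tau$}
By Lemma~\ref{renewal} we can fix $k\ge1$ with $\phi_k(2)>1$. Using \eqref{super} and $\{n<\tau\}\in\cF_n$, we have
\[
 \phi_k(2)V\le\bbE\Big[\sum_{n=0}^{\tau-1}S_{n+k}(2)\Big]
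 \le V+\sum_{i=0}^{k-1}\bbE[S_{\tau+i}(2)]
 \le V+km_2^k\,\bbE[S_\tau(2)].
\]
The last inequality holds because $\bbE[S_{n+1}(2)\mid\cF_n]\le m_2S_n(2)$, by \eqref{onestep}. Hence
\begin{equation}\label{last}
 V\le C_0\,\bbE[S_\tau(2)],\qquad\text{where }C_0:=\frac{km_2^k}{\phi_k(2)-1}.
\end{equation}

\subsubsection*{Step 3: Conclusion}
Choose $M>0$ such that $C_0\,\bbE[\zeta^2\ind_{\{\zeta>M\}}]\le1/2$. Since $W_{\tau-1}\le u$, we have $\hW_\tau(x)\le Mu$ at every site where $\zeta_{\tau,x}\le M$. Therefore
\[
 S_\tau(2)\le(Mu)^{2-p}S_\tau(p)+\sum_{n=0}^{\tau-1}\sum_x\hW_{n+1}(x)^2\ind_{\{\zeta_{n+1,x}>M\}}.
\]
By \eqref{onestep}, the double sum has expectation at most $\bbE[\zeta^2\ind_{\{\zeta>M\}}]\,V$. Together with \eqref{stopp} and \eqref{last}, this gives $V\le C_0(Mu)^{2-p}+V/2$. Thus $V\le Cu^{2-p}$, and we let $N\to\infty$ in \eqref{cheb}.
\qed

\section{Proof of Proposition~\ref{third}}\label{secthird}

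We first check that
\begin{equation}\label{harris}
 \sum_{n\ge0}\phi_n(2)^2=\infty .
\end{equation}
Let $z\in(0,1)$. Since $r_2=1$, \eqref{K2} gives
\[
 1-\sum_{n\ge1}K_2(n)z^n\le C\sum_{n\ge1}n^{-3/2}\min\{1,n(1-z)\}\le C\sqrt{1-z}.
\]
By \eqref{genfun} and the Cauchy--Schwarz inequality, we have for every $N$
\[
 c\le\sqrt{1-z}\sum_{n\ge0}\phi_n(2)z^n\le\sqrt{1-z}\sum_{n<N}\phi_n(2)+\Big(\sum_{n\ge N}\phi_n(2)^2\Big)^{1/2}.
\]
Letting $z\uparrow1$ shows that every tail of the series in \eqref{harris} is at least $c^2$, so it diverges.

\medskip

The difference of two independent walks is transient, so $r_2=1$ implies $m_2>1$. Thus the positive variable $\zeta$ is not constant, and the Cauchy--Schwarz inequality $m_2^2\le m_1m_3=m_3$ is strict. Set
\[
 \kappa:=m_2^2/m_3<1\qquad\text{and}\qquad\psi_n:=\sum_{k\ge0}\kappa^kK_3^{*k}(n).
\]
For three given paths, the average of $e_n$ over the environment contains a factor $m_2$ for each time at which exactly two of them coincide, and a factor $m_3$ for each time at which all three do. By \eqref{product}, $\psi_n$ is obtained from $\phi_n(3)$ by replacing each factor $m_3$ by $\kappa m_3=m_2^2$. We now discard the factors $m_2$ of the times at which $X^2$ and $X^3$ meet away from $X^1$. Writing $L_n^{a}:=\sum_{i=1}^n\ind_{\{X_i^a=X_i^1\}}$ for $a=2,3$, we get
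\[
 \psi_n\ge E^{\otimes3}\Big[\prod_{a=2}^3m_2^{L_n^{a}}\ind_{\{X^a_n=X^1_n\}}\Big]=E[Y_n^2],
 \qquad\text{where}\quad
 Y_n:=E^{\otimes2}\Big[m_2^{L_n^{2}}\ind_{\{X^2_n=X^1_n\}}\,\Big|\,X^1\Big].
\]
Since $E[Y_n]=\phi_n(2)$, Jensen's inequality gives $\psi_n\ge\phi_n(2)^2$. By \eqref{harris},
\[
 \sum_{k\ge0}(\kappa r_3)^k=\sum_{n\ge0}\psi_n=\infty,
\]
and hence $r_3\ge1/\kappa>1$.
\qed

\end{document}
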